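\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\cJ{{\mathcal J}}
\newcommand\ud{\mathrm{d}}
\newcommand\e{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Conformal symplectizations without closed curves]{CONFORMAL
SYMPLECTIZATIONS WITHOUT CLOSED HOLOMORPHIC CURVES: THE FAILURE OF THE
HOLOMORPHIC SEIFERT--WEINSTEIN CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conformal symplectization $Y\times S^1$ of every closed
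contact manifold of dimension at least $3$ has a compatible almost complex
structure with no non-constant closed holomorphic curve, of any genus. This
disproves the holomorphic Seifert--Weinstein conjecture of Savelyev, already
for the standard conformal symplectic form of $S^{2n-1}\times S^1$ and for
every $n\geq 2$. On the way, we show that every cooriented contact structure
on a closed manifold of dimension at least $3$ is transverse to a smooth flow
without periodic orbit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a closed symplectic manifold, the area of a closed holomorphic curve is
determined by its homology class. Since Gromov \cite{Gromov}, this fact has
been used to follow curves along deformations of the almost complex structure,
and so to prove that some curves exist for every compatible structure.

Compatible almost complex structures also make sense on a {\sl conformal
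symplectic manifold}, that is a manifold with a non-degenerate 2-form $\omega$
and a closed 1-form $\eta$ such that $\ud\omega=\eta\wedge\omega$. The local
theory of holomorphic curves is unchanged there, but the area bound is lost.
One may then ask whether the existence theorems survive.

The basic examples are the {\sl conformal symplectizations}
\[
M=Y\times S^1,\qquad \omega=\ud\alpha+\ud\theta\wedge\alpha,
\]
of closed contact manifolds $(Y,\xi=\ker\alpha)$. For the usual cylindrical
almost complex structures, each closed Reeb orbit $\gamma$ gives a holomorphic
torus $\gamma\times S^1$. Such tori exist when $Y$ is a standard sphere
\cite{Rabinowitz} or has dimension 3 \cite{Taubes}. In \cite{Savelyev2016},
Savelyev related their Gromov--Witten count to the Fuller index and showed that
on $S^{2n-1}\times S^1$ holomorphic tori persist for the compatible pairs
$(\omega,J)$ that are close to the standard one. His {\sl holomorphic
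Seifert--Weinstein conjecture} \cite[Conjecture~1]{Savelyev2016} predicts that
the closeness assumption is superfluous: when $Y$ is a sphere or a contact
3-manifold, a compatible almost complex structure on $Y\times S^1$ should
always have a holomorphic torus.

Our main result, Theorem \ref{thm:main}, shows that this fails for every $Y$:
\begin{quote}
\emph{the conformal symplectization of a closed contact manifold of dimension
at least $3$ always has a compatible $S^1$-invariant almost complex structure
for which every holomorphic map from a closed connected Riemann surface is
constant.}
\end{quote}
The form $\omega$ is not modified. The result also holds for the twisted
conformal symplectizations of Allais and Arnaud \cite{AllaisArnaud}. The proof
has three steps.
\begin{itemize}
\item Compatibility does not single out the Reeb field. For \emph{every} vector
field $X$ with $\alpha(X)>0$, the planes spanned by $\partial_\theta$ and $X$
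are complex for some compatible structure, Section \ref{ss:foliation}. They
are tangent to a foliation whose compact leaves correspond to the periodic
orbits of $X$.
\item There always exists such an $X$ without periodic orbit, Theorem
\ref{thm:flow}.
\item A closed curve that is not contained in a leaf is moved by the circle
action. For a generic invariant structure, this forces a positive index,
Proposition \ref{prop:generic}. We arrange that all the relevant indices are
non-positive.
\end{itemize}

The second step uses the plugs of Wilson \cite{Wilson}, in which a trap is
followed by its mirror image. Traps can be made of Reeb orbits, but the plug
obtained by adding the mirror image is only Hamiltonian, see \cite{GRZ}. We
show that if a trap is transverse to a suitable closed 1-form, then the trap
and its mirror image can both be made transverse to the contact structure,
Proposition \ref{prop:mirror}. In dimension 3, the first smooth aperiodic plug
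is due to K.~Kuperberg \cite{Kuperberg}. We use instead the trap constructed in
the recent preprint \cite{GMPR} of Gonz\'alez-Prieto, Miranda, Peralta-Salas
and Ramos, because it comes with such a closed form. This preprint is not
needed when $\dim Y\geq5$ and $c_1(\xi)$ is a torsion class, in particular for
the spheres of dimension at least 5.

The third step adapts to closed curves the transversality theory for
$\R$-invariant structures on symplectizations \cite{HWZ,Dragnev}. Using a
circle symmetry to exclude solutions of low index is a classical idea of Floer
theory \cite{FHS}. To control the index in the absence of any assumption on
$c_1(\xi)$, we make a hypersurface of Donaldson type holomorphic, as
Cieliebak and Mohnke did for another purpose \cite{CieliebakMohnke}.

Our vector fields are not Reeb fields. The result therefore says nothing about
the Weinstein conjecture itself, nor about its formulation in terms of Reeb
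2-curves in \cite{Savelyev2021}. We do not know whether every closed exact
conformal symplectic manifold of dimension at least 4 has a compatible
structure without closed curve.

\subsection{The example of the Hopf manifolds}

Let $n\geq2$ and let $\omega_0$ be the standard symplectic form of $\C^n$. The
Hopf manifold $(\C^n\setminus\{0\})/(z\sim2z)$, endowed with
$\omega=\omega_0/|z|^2$, is the conformal symplectization of the standard
sphere, with $e^\theta=|z|^2$. For its usual complex structure, it is fibered
by elliptic curves over $\C P^{n-1}$. When $n=2$, Kodaira proved that every
complex structure on $S^3\times S^1$ is that of a Hopf surface \cite{Kodaira},
and thus contains an elliptic curve.

Theorem \ref{thm:main} provides \emph{an almost complex structure on
$\C^n\setminus\{0\}$, compatible with $\omega_0$ and invariant under the
positive dilations, whose quotient contains no closed holomorphic curve}. The
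space of compatible structures is contractible. Hence all the elliptic fibers
can be made to disappear along a path of structures compatible with the fixed
form $\omega$, and no non-zero count of closed curves can be independent of the
compatible structure.

\subsection{Structure of the article}
\begin{itemize}
\item In Section \ref{s:prelim}, we associate a holomorphic foliation to a
transverse vector field and recall the facts on holomorphic curves that we
need.
\item In Section \ref{s:plugs}, we build plugs that are transverse to the
standard contact structure.
\item In Section \ref{s:flows}, we insert them in an arbitrary transverse flow
and remove all its periodic orbits.
\item In Section \ref{s:generic}, we study the closed curves of a generic
invariant almost complex structure.
\item In Section \ref{s:main}, we prove the main result by induction on the
dimension.
\item An appendix describes the two Liouville hypersurfaces that carry our
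plugs.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

All the objects are $C^\infty$ and the contact structures are cooriented. A
{\sl closed curve} in an almost complex manifold is a non-constant holomorphic
map from a closed connected Riemann surface.

\subsection{Conformal symplectizations}\label{ss:sympl}

Let $(Y,\xi=\ker\alpha)$ be a closed contact manifold of dimension $2n-1\geq3$,
let $\beta$ be a closed 1-form on $Y$ and let $L>0$. We set
\[
M=Y\times\R/L\Z,\qquad \eta=\beta-\ud\theta,\qquad
\omega=\ud\alpha-\eta\wedge\alpha,
\]
where the forms of $Y$ are identified with their pull-backs by the projection
$\pi:M\to Y$. Then $\ud\omega=\eta\wedge\omega$ and
$\omega^n=n\,\ud\theta\wedge\alpha\wedge(\ud\alpha)^{n-1}\neq0$. Up to the sign
of $\omega$ and the choice of $L$, this is the $\beta$-twisted conformal
symplectization of \cite{AllaisArnaud}. The form $\omega$ is invariant under
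the rotations $\tau_c(x,\theta)=(x,\theta+c)$, and
\begin{equation}\label{eq:basic}
\iota_{\partial_\theta}\omega=\alpha,\qquad
\omega=\ud\alpha\ \text{ on }\ \ker\alpha\subset TM.
\end{equation}
For $k\geq1$, we denote by $M_k=Y\times\R/\frac Lk\Z$ the quotient of $M$ by
$\tau_{L/k}$. It is a manifold of the same kind, to which all the invariant
objects of $M$ descend.

An almost complex structure $J$ is {\sl compatible} if $\omega(\cdot,J\cdot)$
is a Riemannian metric.

\begin{lemma}\label{lem:sphere}
If $J$ is compatible, every closed curve in $M$ has genus at least $1$.
\end{lemma}

\begin{proof}
If $u:S^2\to M$ is holomorphic, then $u^*\eta=\ud f$ for some function $f$, and
$e^{-f}u^*\omega=\ud(e^{-f}u^*\alpha)$. This form is non-negative and has zero
integral. So $u^*\omega=0$ and $u$ is constant.
\end{proof}

\subsection{The foliation of a transverse vector field}\label{ss:foliation}

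A vector field $X$ on $Y$ is {\sl transverse} if $\alpha(X)>0$. This condition
is open and convex. Given such an $X$, we define two invariant subbundles of
$TM$ by
\[
\cV=\R\partial_\theta\oplus\R X,\qquad \cW=\cV^\omega .
\]
By \eqref{eq:basic}, $\omega(\partial_\theta,X)>0$. Hence $TM=\cV\oplus\cW$ is
a splitting into symplectic subbundles. Moreover $\cW\subset\ker\alpha$, and
$\ud\pi$ maps $(\cW,\omega)$ isomorphically onto $(\xi,\ud\alpha)$.

We say that $J$ is {\sl adapted to $X$} if it is compatible, invariant under
the rotations, and preserves $\cV$. Equivalently, $J=J_\cV\oplus J_\cW$, where
$J_\cV$ and $J_\cW$ are invariant compatible complex structures on $\cV$ and
$\cW$. The adapted structures are thus the sections of a bundle over $Y$ with
contractible fibers. In particular they exist, and one that is given over a
closed submanifold of $Y$ can be extended. As $\cV$ is trivial,
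\begin{equation}\label{eq:chern}
c_1(TM)=\pi^*c_1(\xi).
\end{equation}

The distribution $\cV$ is integrable. Its leaves are the products of the orbits
of $X$ with the circle, and they are holomorphic for every adapted $J$.

\begin{lemma}\label{lem:finite}
Assume that $X$ has no periodic orbit and that $J$ is adapted to $X$. For every
closed curve $u:\Sigma\to M$, the set
\[
Z(u)=\{z\in\Sigma\ |\ \ud u(T_z\Sigma)\subset\cV\}
\]
is finite, and $\pi\circ u$ is an immersion outside $Z(u)$.
\end{lemma}

\begin{proof}
Let $f$ be a local submersion from $M$ to $\R^{2n-2}$ with $\ker\ud f=\cV$, let
$s+it$ be a local coordinate on $\Sigma$ and let $w=f\circ u$. Since $J$
preserves $\cV$, it induces along $u$ a family $\bar J(s,t)$ of complex
structures on $\R^{2n-2}$, and $\partial_tw=\bar J\partial_sw$. Differentiating
with respect to $s$, we see that $\zeta=\partial_sw$ satisfies
\[
\partial_s\zeta+\bar J\partial_t\zeta-\bar J(\partial_s\bar J)\zeta=0.
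\]
The zeros of $\zeta$ are the points of $Z(u)$. By the similarity principle
\cite[\S2.3]{McDuffSalamon}, each of them is isolated or interior. So $Z(u)$ is
finite or equal to $\Sigma$. In the second case, $u$ is a non-constant
holomorphic map from $\Sigma$ to a leaf. It is then onto and the leaf is
compact, which gives a periodic orbit of $X$.

For $z\notin Z(u)$, the complex line $\ud u(T_z\Sigma)$ meets $\cV$ only at
$0$. Therefore it does not contain $\partial_\theta$.
\end{proof}

\subsection{Closed holomorphic curves}\label{ss:facts}

A closed curve is {\sl simple} if it does not factor through a branched
covering of degree at least 2. In an almost complex manifold of dimension $2n$,
the {\sl index} of a closed curve $u$ of genus $g$ is
\[
\ind(u)=(n-3)(2-2g)+2c_1(u),\qquad c_1(u)=\langle c_1(TM),[u]\rangle .
\]
We will use the following standard facts.
\begin{enumerate}[(a)]
\item\label{f:simple} Every closed curve covers a simple one. A simple curve is
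an injective immersion outside a countable set. Two closed curves with
different images meet in a countable set
\cite[\S\S2.4--2.5]{McDuffSalamon}.
\item\label{f:moduli} A simple curve $u$ is {\sl regular} if the linearized
Cauchy--Riemann operator, including the variations of the complex structure of
the domain, is onto. The space of unparametrized curves is then a manifold of
dimension $\ind(u)$ near $u$ \cite[Chapter~4]{Wendl}.
\item\label{f:adjunction} If $n=2$, a simple curve satisfies
$2g-2\leq[u]\cdot[u]-c_1(u)$ \cite[\S2.6]{McDuffSalamon}.
\item\label{f:positivity} If $D$ is a closed almost complex submanifold of real
codimension 2 that does not contain the image of $u$, then
$[u]\cdot[D]\geq0$ \cite[\S7]{CieliebakMohnke}.
\end{enumerate}

\section{Plugs transverse to a contact structure}\label{s:plugs}

\subsection{Traps and plugs}\label{ss:defplug}

Let $N$ be a manifold and let $y$ be the second coordinate of $N\times\R$. We
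call {\sl trap} a nowhere vanishing vector field on $N\times\R$ that is equal
to $\partial_y$ outside a compact set. An orbit {\sl enters} at $x\in N$ if it
contains $(x,y)$ for all $y$ close to $-\infty$, and it {\sl exits} at $x'$ if
it contains $(x',y)$ for all $y$ close to $+\infty$. The point $x$ is
{\sl trapped} if the orbit entering at $x$ does not exit. A {\sl plug} is a
trap such that the orbit entering at any non-trapped point $x$ exits at $x$.

Let $P$ be a plug, and let $B=N_0\times[-T,T]$ be a compact box whose interior
contains the support of $P-\partial_y$. Let $R$ be a vector field on a manifold
$Y$ and let $F:B\to Y$ be a codimension 0 embedding such that
$F_*\partial_y=cR$ for a constant $c>0$. To {\sl insert} $P$ is to replace $R$
with $c^{-1}F_*P$ on $F(B)$.

\begin{lemma}\label{lem:insert}
Let $R'$ be obtained from $R$ by inserting finitely many plugs in disjoint
boxes. A periodic orbit of $R'$ is either the image of a periodic orbit of one
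of the plugs, or it coincides outside the boxes with a periodic orbit of $R$
that enters no box at a trapped point.
\end{lemma}

\begin{proof}
Take a periodic orbit of $R'$ that is not contained in a box. Each time it
enters a box, it does so through the bottom and it must leave through the top.
It leaves at the same point as the orbit of $R$ with the same entry point.
\end{proof}

\subsection{A transverse mirror construction}

\begin{proposition}\label{prop:mirror}
Let $(N,\ud\lambda)$ be an exact symplectic manifold and let $\ell$ be a closed
1-form on $N$ such that the vector field $U$ defined by
$\iota_U\ud\lambda=\ell$ is complete. Let $Q$ be a trap on $N\times\R$ such
that
\begin{equation}\label{eq:closedform}
(\ud y+\ell)(Q)>0.
\end{equation}
Then there exists a plug $P$ on $N\times\R$ with $(\ud y+\lambda)(P)>0$. It has
twice as many periodic orbits as $Q$, and its set of trapped points is the
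image of that of $Q$ by a diffeomorphism of $N$.
\end{proposition}

\begin{proof}
Let $(\varphi_s)$ be the flow of $U$. As $\ell(U)=0$, this flow preserves
$\ell$. As $\mathcal L_U\lambda=\ell+\ud(\lambda(U))$, there are functions
$h_s$ such that $\varphi_s^*\lambda=\lambda+s\ell+\ud h_s$. For $s>0$, the
diffeomorphisms
\[
\Phi_\pm(x,y)=\big(\varphi_{\pm s}(x),\ \pm sy-h_{\pm s}(x)\big)
\]
satisfy $\Phi_\pm^*(\ud y+\lambda)=\lambda\pm s(\ud y+\ell)$ and
$(\Phi_\pm)_*\partial_y=\pm s\,\partial_y$. Hence the vector fields
$Q_\pm=\pm s^{-1}(\Phi_\pm)_*Q$ are traps, and
\[
\big((\ud y+\lambda)(Q_\pm)\big)\circ\Phi_\pm
=(\ud y+\ell)(Q)\pm s^{-1}\lambda(Q).
\]
The function $\lambda(Q)$ has compact support. We fix $s$ so large that the
right-hand side is positive for both signs. If an orbit of $Q$ enters at $x$
and exits at $x'$, then
\begin{itemize}
\item an orbit of $Q_+$ enters at $\varphi_s(x)$ and exits at $\varphi_s(x')$;
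\item an orbit of $Q_-$ enters at $\varphi_{-s}(x')$ and exits at
$\varphi_{-s}(x)$.
\end{itemize}

Let $K\subset N$ be a compact set such that $Q=\partial_y$ outside $K\times\R$.
By cutting off $-2sU$ outside $\bigcup_{|t|\leq s}\varphi_t(K)$, we get a
compactly supported vector field $E$ on $N$ whose time-one map $\psi$ is equal
to $\varphi_{-2s}$ on $\varphi_s(K)$. Let $b\geq0$ be a compactly supported
function on $\R$ with integral 1 and $\max b\cdot\max|\lambda(E)|<1$. The form
$\ud y+\lambda$ is positive on the traps $S_\pm=\partial_y\pm b(y)E$. They have
no periodic orbit, and their orbit entering at $x$ exits at $\psi^{\pm1}(x)$.

The vertical translations preserve $\ud y+\lambda$. We use them to stack
$Q_+$, $S_+$, $Q_-$ and $S_-$, from bottom to top, in four disjoint horizontal
layers. Let $P$ be the resulting trap. A periodic orbit of $P$ stays in one
layer, so it is a periodic orbit of $Q_+$ or $Q_-$.

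Let us follow the orbit of $P$ that enters at $\varphi_s(x)$. If $x$ is trapped
by $Q$, it never leaves the first layer. If $x\in K$ is not trapped, its exit
point $x'$ is in $K$, and the four layers act by
\[
\varphi_s(x)\mapsto\varphi_s(x')\mapsto\varphi_{-s}(x')\mapsto
\varphi_{-s}(x)\mapsto\varphi_s(x).
\]
If $x\notin K$, then $\psi(\varphi_s(x))\notin\varphi_{-s}(K)$. The first and
third layers act trivially and the other two cancel. Thus $P$ is a plug.
\end{proof}

\subsection{Two traps}

The first one is a version of Wilson's trap.

\begin{lemma}\label{lem:wilson}
Let $m\geq1$ and $(N,\lambda)=(T^*\T^m,p\,\ud q)$. There exist $\ell$ and $Q$
as in Proposition \ref{prop:mirror} such that the set of trapped points of $Q$
has non-empty interior, and such that $Q$ has no periodic orbit if $m\geq2$ and
exactly one if $m=1$.
\end{lemma}

\begin{proof}
Let $\nu\in\R^m$ have rationally independent coordinates. Let $\chi(p,y)$ be a
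compactly supported function with values in $[0,1]$ that is equal to 1 near
$(0,0)$. We set $\ell=\nu\cdot\ud q$, so that $U=\nu\cdot\partial_p$, and
\[
Q=(1-\chi)\partial_y+
\chi\big((y^2+|p|^2)\partial_y+\nu\cdot\partial_q-p\cdot\partial_p\big).
\]
Then \eqref{eq:closedform} holds. We have $\dot y>0$ except on the invariant
torus $\{p=0,\ y=0\}$, where the flow is linear with direction $\nu$. This
gives the statement on periodic orbits.

Take $\e<1/2$ so small that $\chi=1$ on the open set $\Omega=\{|p|<-y<\e\}$. At
a point of $\partial\Omega$ with $|p|=-y>0$, the derivative of $|p|+y$ along
$Q$ is $-|p|+2|p|^2<0$. Moreover $y$ does not decrease, and the invariant torus
cannot be reached in finite time. So $\Omega$ is forward invariant. On the
other hand, $\dot y$ is bounded away from 0 on $\{y\leq y_0\}$ for every
$y_0<0$. Thus every orbit that meets $\Omega$ has an entry point. These entry
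points are trapped and form a non-empty open set.
\end{proof}

For $m=1$, we need an aperiodic trap as well.

\begin{theorem}[{\cite[Section~3]{GMPR}}]\label{thm:GMPR}
Let $S$ be the 2-torus with an open disc removed. On $S\times[-H,H]$, for some
$H>0$, there exist a vector field $Q_0$ and a closed 1-form $\kappa$ such that
\begin{itemize}
\item $Q_0=\partial_y$ near the boundary, and $Q_0$ has no periodic orbit;
\item some orbit starting on $S\times\{-H\}$ never reaches $S\times\{H\}$;
\item $\kappa(Q_0)>0$ and $\kappa(\partial_y)>0$.
\end{itemize}
\end{theorem}

In the notation of \cite[\S\S3.2--3.3]{GMPR}, $Q_0$ is the half plug
$X_+=\Psi_+^*Z$ and $\kappa=\Psi_+^*\ud t$. The last item holds because
$\Psi_+^*Z_0=\partial_y$ and $\ud t(Z)=\ud t(Z_0)=1/\rho>0$.

\begin{corollary}\label{cor:GMPR}
Let $(N,\lambda)$ be the plumbing of two copies of $T^*S^1$ at one point. There
exist $\ell$ and $Q$ as in Proposition \ref{prop:mirror} such that $Q$ has a
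trapped point and no periodic orbit.
\end{corollary}

\begin{proof}
We identify $N$ with the interior of $S$. As $\partial S$ is connected, every
class in $H^1(S;\R)$ has a representative with compact support in $N$. So
$\kappa=\ell+\ud k$, where $\ell$ is such a form and $k$ is a function on
$S\times[-H,H]$ with $\partial_yk>0$. The vector field $U$ has compact support.
The embedding $(x,y)\mapsto(x,k(x,y))$ pulls back $\ud y+\ell$ to $\kappa$. It
sends $Q_0/\kappa(Q_0)$ to a vector field that is equal to $\partial_y$ near
the boundary of the image. We extend it by $\partial_y$.
\end{proof}

\subsection{Plugs in the standard contact space}

We endow $\R^{2m}\times\R$, with coordinates $(w,y)$, with the contact form
\[
\alpha_0=\ud y+\tfrac12\omega_0(w,\ud w).
\]

\begin{proposition}\label{prop:model}
For every $m\geq1$, there is a plug $P$ on $\R^{2m}\times\R$ with
$\alpha_0(P)>0$ that traps a neighbourhood of $0$. It has no periodic orbit if
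$m\geq2$, and two if $m=1$.

For $m=1$, there is also a plug $P'$ with $\alpha_0(P')>0$ that traps $0$ and
has no periodic orbit.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:mirror} to the trap of Lemma \ref{lem:wilson} or
of Corollary \ref{cor:GMPR}, and obtain a plug on $N\times\R$. By Lemma
\ref{lem:ribbon} in Appendix \ref{s:appendix}, there is an embedding $\iota$ of
a compact neighbourhood $N_1$ of the skeleton of $N$ into $\R^{2m+1}$ with
$\iota^*\alpha_0=\lambda$. It is transverse to $\partial_y$ because
$\ud\lambda$ is non-degenerate. For $c$ small, the map
\[
I(x,y)=\iota(x)+y\,\partial_y
\]
is therefore an embedding of $N_1\times[-c,c]$, and
$I^*\alpha_0=\ud y+\lambda$.

Let $(\Lambda_t)$ be the Liouville flow of $N$. The map
$(x,y)\mapsto(\Lambda_{-t}(x),e^{-t}y)$ multiplies both $\ud y+\lambda$ and
$\partial_y$ by positive constants. For $t$ large, it sends the box of our plug
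into $N_1\times[-c,c]$. We compose it with $I$ and insert the plug in the
vector field $\partial_y$ of $\R^{2m}\times\R$. The result is a plug on which
$\alpha_0$ is positive, and it has no new periodic orbit by Lemma
\ref{lem:insert}.

If the vertical line over $w$ enters the box at a trapped point, then $w$ is
trapped. The projection of $\iota$ to $\R^{2m}$ is a local diffeomorphism. So
the trapped set is non-empty, and it has non-empty interior in the case of
Lemma \ref{lem:wilson}. We finally move it with one of the maps
$(w,y)\mapsto(w+a,y-\frac12\omega_0(a,w))$, which preserve $\alpha_0$ and
$\partial_y$.
\end{proof}

\section{Transverse flows with no periodic orbit}\label{s:flows}

\subsection{Small flow boxes}\label{ss:zoom}

A transverse vector field need not preserve the contact structure, but it
almost does so at a small scale. Let $R$ be a transverse vector field on a
contact manifold of dimension $2m+1$. We choose the contact form such that
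$\alpha(R)=1$, and we work in a chart with values in $\R^{2m}\times\R$ in which
$R=\partial_y$. For $p$ in a compact box of this chart, we choose a linear
symplectic isomorphism $A_p:(\R^{2m},\omega_0)\to(\xi_p,\ud\alpha_p)$ that
depends continuously on $p$. Let $b_p(w,w')=(D_{A_pw}\alpha)_p(A_pw')$, where
$D$ is the directional derivative in the chart. For $r>0$, we define a
diffeomorphism of $\R^{2m+1}$ by
\[
F_{p,r}(w,y)=p+rA_pw+r^2\big(y-\tfrac12b_p(w,w)\big)\partial_y .
\]
It satisfies $(F_{p,r})_*\partial_y=r^2R$.

\begin{lemma}\label{lem:zoom}
On every compact set, $r^{-2}F_{p,r}^*\alpha=\alpha_0+O(r)$ as $r\to0$,
uniformly in $p$.
\end{lemma}

\begin{proof}
At the point $F_{p,r}(w,y)$, the form $\alpha$ is equal to
$\alpha_p+r(D_{A_pw}\alpha)_p+O(r^2)$. Since $\alpha_p\circ A_p=0$ and
$\alpha_p(\partial_y)=1$,
\[
r^{-2}F_{p,r}^*\alpha=\ud y-\tfrac12b_p(w,\ud w)-\tfrac12b_p(\ud w,w)
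+b_p(w,\ud w)+O(r).
\]
We conclude with $b_p(w,w')-b_p(w',w)=\ud\alpha_p(A_pw,A_pw')=\omega_0(w,w')$.
\end{proof}

Hence, for all small $r$ and all $p$, we can insert the plugs of Proposition
\ref{prop:model} by means of $F_{p,r}$, and the new vector field is still
transverse. There are constants $a,a'>0$, independent of $p$ and $r$, with the
following properties.
\begin{itemize}
\item The box is contained in the ball of radius $ar$ around $p$.
\item For the plug $P$, every vertical line of the chart at distance at most
$a'r$ from $p$ enters the box at a trapped point.
\item For the plug $P'$, the vertical line through $p$ enters the box at a
trapped point.
\end{itemize}

\subsection{Removing the periodic orbits}

\begin{theorem}\label{thm:flow}
Let $R$ be a transverse vector field on a closed contact manifold $Y$ of
dimension $2m+1\geq3$. Let $O\subset Y$ be an open set that contains the
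closure of the union of the periodic orbits of $R$. Then there exists a
transverse vector field $X$ without periodic orbit that is equal to $R$ outside
a compact subset of $O$.
\end{theorem}

\begin{proof}
By compactness, there are finitely many closed discs $D_i\subset O$ of
dimension $2m$, transverse to $R$, and compact sets $D_i'$ in their interiors,
such that every periodic orbit meets some $D_i'$. Let $(R^t)$ be the flow of
$R$. We fix $\delta>0$ such that the flow embeds each
$D_i\times[-2\delta,2\delta]$ in $O$. We use these flow boxes, which may
overlap, as the charts of Section \ref{ss:zoom}, with common constants $a$ and
$a'$.

For $r$ small, we choose a maximal $a'r$-separated subset of each $D_i'$, and
we call its elements {\sl centres}. For each centre $p$, we will insert $P$ at
scale $r$ at a point $R^{t(p)}(p)$ with $t(p)\in[0,\delta]$. Whatever the times
$t(p)$ are, every periodic orbit of $R$ enters one of the boxes at a trapped
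point, by maximality. Let us choose these times so that the boxes are disjoint.

We say that two centres $p$ and $p'\in D_j'$ interfere if their boxes meet for
some choice of times. In this case, $p'$ is at distance $O(r)$ from a point
$R^t(p)$ with $|t|\leq\delta$. By transversality, $p'$ is then at distance
$O(r)$ from a point at which the arc $\{R^t(p)\ |\ |t|\leq2\delta\}$ crosses
$D_j$. The number of these crossings is bounded and the centres of $D_j'$ are
$a'r$-separated. So the number of centres that interfere with $p$ is bounded
independently of $p$ and $r$. A box that is already placed forbids a set of
values of $t(p)$ of measure $O(r)$. For $r$ small enough, we can thus place the
boxes one after the other.

By Lemma \ref{lem:insert}, the periodic orbits of the new transverse vector
field are those of the inserted plugs. If $m\geq2$, there is none. If $m=1$,
there are finitely many and they lie in $O$. We then choose one point on each
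of them and insert small disjoint copies of $P'$ at these points. By Lemma
\ref{lem:insert} again, no periodic orbit remains.
\end{proof}

\section{Closed curves of a generic adapted structure}\label{s:generic}

In this section, $X$ is a transverse vector field without periodic orbit. For a
closed curve $u$ in $M$ or $M_k$, we write $v=\pi\circ u$.

\subsection{Free curves}

We say that a closed curve is {\sl free} if it is simple and if no non-trivial
rotation preserves its image.

\begin{lemma}\label{lem:free}
Let $J$ be adapted to $X$ and let $u$ be a closed curve in $M$. For some
$k\geq1$, there is a free curve in $M_k$ whose image has the same projection to
$Y$ as that of $u$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:finite}, there is $z$ such that $v(z)\notin v(Z(u))$. The
fiber $v^{-1}(v(z))$ is compact and discrete, hence finite. So the group of
rotations that preserve the image of $u$ is finite. Let $k$ be its order. We
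project $u$ to $M_k$ and take the underlying simple curve. The image of $u$ is
the full preimage of the image of this curve, which is therefore free.
\end{proof}

An invariant perturbation of $J$ can be localized in $Y$ but not in $M$, and it
has to preserve $\cV$ and $\cW$. This leads to the following notion. A point
$z\in\Sigma$ is {\sl good} for $u$ if $v^{-1}(v(z))=\{z\}$ and if both
components of $\ud u(z)$ in $\cV\oplus\cW$ are non-zero.

\begin{lemma}\label{lem:good}
If $J$ is adapted to $X$ and $u:\Sigma\to M_k$ is free, its good points are
dense in $\Sigma$.
\end{lemma}

\begin{proof}
The $\cW$-component of $\ud u$ vanishes only on the finite set $Z(u)$. If the
$\cV$-component vanished on an open set, we would have $u^*\alpha=0$ there,
since $\cW\subset\ker\alpha$. Then $u^*\omega=0$ and $\ud u=0$ on this set,
which contradicts the finiteness of $Z(u)$. So both components are non-zero on
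an open dense set.

The closed set $v^{-1}(v(Z(u)))$ is countable, because $v$ is an immersion
outside $Z(u)$. Assume that the lemma is false. Then there is a non-empty open
set $\Omega$, disjoint from $v^{-1}(v(Z(u)))$, such that
$v^{-1}(v(z))\neq\{z\}$ for every $z\in\Omega$. Take $z_0\in\Omega$. The fiber
of $v(z_0)$ is a finite set $\{z_0,\dots,z_l\}$. Choose disjoint closed discs
$\Delta_i$ around the $z_i$ on which $v$ is an embedding. By compactness of
$\Sigma$, a small neighbourhood of $z_0$ is covered by the closed sets
$v^{-1}(v(\Delta_i))$ with $i\geq1$. One of them contains an open subset of
this neighbourhood. We obtain two disjoint open discs $\Delta$, $\Delta'$
outside $Z(u)$ and a diffeomorphism $\phi:\Delta\to\Delta'$ with
$v\circ\phi=v$. Hence
\[
u(\phi(z))=\tau_{c(z)}(u(z)),\qquad\forall z\in\Delta,
\]
for a smooth function $c$ with values in the circle.

By invariance of $J$, the images of $\ud u(z)$ and of
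$\ud u(z)+\ud c(z)\partial_\theta$ are both complex lines. They lie in the
3-dimensional space $\ud u(T_z\Sigma)\oplus\R\partial_\theta$, which contains
only one complex line. So $\ud c=0$. The curves $u$ and $\tau_c\circ u$ then
meet in an uncountable set, and they have the same image by (\ref{f:simple}).
As $u$ is free, $c=0$. Thus $u\circ\phi=u$, which is impossible for a simple
curve.
\end{proof}

\subsection{The index of free curves}

\begin{proposition}\label{prop:generic}
Let $J_0$ be adapted to $X$ and let $K\subset Y$ be a closed subset, possibly
empty. There exists a structure $J$ adapted to $X$, equal to $J_0$ at the
points of $\pi^{-1}(K)$, with the following property. For every $k\geq1$, every
free curve $u$ in $M_k$ that is not contained in $\pi^{-1}(K)$ satisfies
$\ind(u)\geq1$.
\end{proposition}

\begin{proof}
We first find $J$ for which all these curves are regular, by the usual
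Sard--Smale argument \cite[\S4.4]{Wendl}. Let $\cJ$ be a separable Banach
manifold of smooth adapted structures that are close to $J_0$ in a
$C_\e$-norm of Floer \cite{Floer} and equal to $J_0$ over $K$. A tangent vector
at $J\in\cJ$ is an invariant section $\dot J=\dot J_\cV\oplus\dot J_\cW$ whose
two blocks are symmetric for $\omega(\cdot,J\cdot)$ and anticommute with $J$.
We see it as a section over $Y$. The norm is chosen so that $\dot J$ can take
any such value at a given point of $Y\setminus K$, and can be cut off in an
arbitrarily small neighbourhood of this point by a non-negative bump function.

Let $J\in\cJ$ and let $u:(\Sigma,j)\to M_k$ be a free curve that is not
contained in $\pi^{-1}(K)$. We have to check that the universal linearized
operator
\[
(\zeta,\dot J)\longmapsto D_u\zeta+\dot J\circ\ud u\circ j
\]
is onto the space of $L^p$ forms of type $(0,1)$ with values in $u^*TM_k$,
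where $p>2$ and $\zeta$ is of class $W^{1,p}$. Its range is closed because
$D_u$ is Fredholm. If it is not onto, it is annihilated by a non-zero form $e$.
Then $D_u^*e=0$, so $e$ is smooth. By Lemma \ref{lem:good} and unique
continuation for $e$, there is a good point $z$ with $v(z)\notin K$ and
$e(z)\neq0$.

In a Hermitian vector space, a non-zero vector can be sent to any vector by a
symmetric antilinear map \cite[Lemma~3.2.2]{McDuffSalamon}. We apply this in
$\cV$ and in $\cW$. As both components of $\ud u(z)$ are non-zero, we find
$\dot J$ such that $\dot J\circ\ud u(z)\circ j=e(z)$. The function
$\langle e,\dot J\circ\ud u\circ j\rangle$ is positive on a neighbourhood
$\Omega$ of $z$. Since $v^{-1}(v(z))=\{z\}$, there is a neighbourhood of $v(z)$
in $Y\setminus K$ whose preimage by $v$ is contained in $\Omega$. After cutting
off $\dot J$ in it, we get
$\int_\Sigma\langle e,\dot J\circ\ud u\circ j\rangle>0$, a contradiction.

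We apply the Sard--Smale theorem for each $k$ and each genus. This gives
countably many residual subsets of $\cJ$, and we take $J$ in their
intersection. Every curve $u$ as in the statement is then regular. By
(\ref{f:moduli}), the space of unparametrized curves is a manifold of dimension
$\ind(u)$ near $u$. The curves $\tau_c\circ u$ converge to $u$ as $c\to0$, and
their images differ from that of $u$ for $c\neq0$. So $u$ is not isolated and
$\ind(u)\geq1$.
\end{proof}

\section{Almost complex structures with no closed curve}\label{s:main}

\begin{theorem}\label{thm:main}
Let $(Y,\xi=\ker\alpha)$ be a closed contact manifold of dimension $2n-1\geq3$,
let $\beta$ be a closed 1-form on $Y$ and let $L>0$. On $M=Y\times\R/L\Z$,
there exists a rotation invariant almost complex structure $J$, compatible with
\[
\omega=\ud\alpha+(\ud\theta-\beta)\wedge\alpha,
\]
for which every holomorphic map from a closed connected Riemann surface to $M$
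is constant. Moreover, $J$ is adapted to a transverse vector field without
periodic orbit.
\end{theorem}

We argue by induction on $n$. The manifold $Y$ is not assumed to be connected.

\subsection{When $Y$ has dimension 3}

The idea is to keep some invariant tori of the flow, which constrain the
homology class of the curves.

\begin{lemma}\label{lem:homology}
If $\dim Y=3$, there is a transverse vector field $X$ without periodic orbit
with the following property. For every $J$ adapted to $X$, every $k$ and every
closed curve $u$ in $M_k$, we have $\pi_*[u]=0$ in $H_2(Y;\R)$.
\end{lemma}

\begin{proof}
Choose disjoint positively transverse knots $\gamma_i$ whose classes are the
elements of a basis of $H_1(Y;\R)$ and their opposites. They have disjoint
tubular neighbourhoods $\{\rho\leq3\e\}$ on which $\xi$ is defined by
$\ud s+\rho^2\ud\phi$, where $s\in\R/\Z$ and $(\rho,\phi)$ are polar
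coordinates with $\phi\in\R/\Z$ \cite[\S\S2.5, 3.3]{Geiges}. Let $R$ be a
transverse vector field that is equal to $\partial_s+\sqrt2\,\partial_\phi$ on
these neighbourhoods. No periodic orbit of $R$ meets the sets
$\{0<\rho<3\e\}$. By Theorem \ref{thm:flow}, there is a transverse $X$ without
periodic orbit that is equal to $R$ on the shells $\{\e\leq\rho\leq2\e\}$.

Let $\chi\geq0$ be a function with support in $(\e,2\e)$ and integral 1. In the
neighbourhood of $\gamma_i$, we set
\[
\sigma_i=\chi(\rho)\,\ud\rho\wedge(\ud\phi-\sqrt2\,\ud s)
=\chi(\rho)\,\iota_X(\ud s\wedge\ud\rho\wedge\ud\phi),
\]
and we extend this form by 0. It is closed and its integral on a meridian disc
is 1, so it is Poincar\'e dual to $\gamma_i$. Moreover $\iota_X\sigma_i=0$, and
$\sigma_i|_\xi$ is a non-negative multiple of $\ud\alpha|_\xi$. Hence $\cV$ is
in the kernel of $\pi^*\sigma_i$, and $\pi^*\sigma_i|_\cW$ is a non-negative
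multiple of $\omega|_\cW$. It follows that $u^*\pi^*\sigma_i\geq0$. Thus
$\pi_*[u]\cdot[\gamma_i]\geq0$ for every $i$, and $\pi_*[u]=0$ by the choice of
the $\gamma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n=2$]
Let $X$ be given by Lemma \ref{lem:homology}, and let $J$ be given by
Proposition \ref{prop:generic} with $K=\emptyset$. If $M$ contains a closed
curve, then some $M_k$ contains a free curve $u$ by Lemma \ref{lem:free}, and
$\ind(u)\geq1$.

Since $\pi_*[u]=0$, the real class $[u]$ is the product of a class of
$H_1(Y;\R)$ with the circle. So $[u]\cdot[u]=0$, and $c_1(u)=0$ by
\eqref{eq:chern}. The adjunction inequality (\ref{f:adjunction}) gives
$\ind(u)=2g-2\leq0$, a contradiction.
\end{proof}

\subsection{When $Y$ has dimension at least 5}

The genus now contributes non-positively to the index, and it only remains to
control the Chern number. We use the following theorem of Ibort,
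Mart\'inez-Torres and Presas, which we state for line bundles.

\begin{theorem}[\cite{IMP}]\label{thm:IMP}
Let $(Y,\xi)$ be a closed contact manifold of dimension at least $5$ and let
$E$ be a complex line bundle over $Y$. There is a closed contact submanifold
$K\subset Y$ of codimension $2$ that is Poincar\'e dual to $c_1(E)$, when it is
cooriented by its symplectic normal bundle.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\geq3$]
Let $K$ be a closed contact submanifold of codimension 2 that is Poincar\'e
dual to $-c_1(\xi)$ in real cohomology. If $c_1(\xi)$ is torsion, we take
$K=\emptyset$, and neither the induction hypothesis nor Theorem \ref{thm:GMPR}
is used. Otherwise, $K$ is given by Theorem \ref{thm:IMP}.

The submanifold $D=\pi^{-1}(K)$, with the restriction of $\omega$, is the
conformal symplectization of $(K,\alpha|_K)$ twisted by $\beta|_K$. By
induction, there are a transverse vector field $X_K$ on $K$ without periodic
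orbit and a structure $J_K$ adapted to $X_K$ such that $(D,J_K)$ contains no
closed curve.

We first extend $X_K$. We identify a neighbourhood of $K$ with a neighbourhood
of the zero section in its normal bundle, which we endow with a Euclidean
metric and a metric connection. The horizontal lift of $X_K$ minus the radial
vector field is equal to $X_K$ along $K$, so it is transverse on a small closed
tube around $K$. Let $R$ be a transverse vector field on $Y$ that coincides
with it on this tube. The tube is forward invariant and the norm decreases
exponentially along the orbits in it. As $X_K$ has no periodic orbit, no
periodic orbit of $R$ meets the tube. Theorem \ref{thm:flow} with
$O=Y\setminus K$ gives a transverse vector field $X$ without periodic orbit
that extends $X_K$.

We then extend $J_K$. Along $D$, we have $\cV\subset TD$ and a symplectic
splitting
\[
TM=\cV\oplus(\cW\cap TD)\oplus(TD)^\omega .
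\]
We take $J_K$ on the first two summands and an invariant compatible structure
on the third one, and we extend the result to a structure $J_0$ adapted to $X$.
Let $J$ be given by Proposition \ref{prop:generic} for $J_0$ and $K$. Then $D$
is an almost complex submanifold of $(M,J)$ with induced structure $J_K$. Its
normal bundle $(TD)^\omega$ is mapped by $\ud\pi$ to the symplectic normal
bundle of $K$, so the two coorientations agree.

Assume that $M$ contains a closed curve. It is not contained in $D$. By Lemma
\ref{lem:free}, some $M_k$ contains a free curve $u$ that is not contained in
the image $D_k$ of $D$, and $\ind(u)\geq1$. On the other hand, \eqref{eq:chern}
and (\ref{f:positivity}) give
\[
c_1(u)=\langle c_1(\xi),\pi_*[u]\rangle=-[u]\cdot[D_k]\leq0,
\]
and the genus $g$ of $u$ is at least 1 by Lemma \ref{lem:sphere}. Therefore
\[
\ind(u)=(n-3)(2-2g)+2c_1(u)\leq0,
\]
a contradiction.
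\end{proof}

\appendix

\section{Two Liouville hypersurfaces}\label{s:appendix}

Let $(N,\lambda)$ be either $T^*\T^m$ or, with $m=1$, the plumbing of two
copies of $T^*S^1$ at one point, with its standard Liouville form. The skeleton
$G$ of $N$ is the zero section in the first case and the union of the two zero
sections in the second one. The pull-back of $\lambda$ to each zero section
vanishes, and the negative Liouville flow brings every compact set into any
neighbourhood of $G$. The following construction of a ribbon is classical.

\begin{lemma}\label{lem:ribbon}
There is an embedding $\iota$ of a neighbourhood of $G$ in $N$ into $\R^{2m+1}$
such that $\iota^*\alpha_0=\lambda$.
\end{lemma}

\begin{proof}
We write $\alpha_0=\ud y+\lambda_0$, and we start with a Legendrian embedding
$(j_0,h_0):G\to\R^{2m}\times\R$.

For the torus, let $(c_i,y_i):S^1\to\R^2\times\R$, $1\leq i\leq m$, be
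Legendrian knots such that $c_i$ is a figure eight whose two branches have a
difference of height $2^i$ at the double point. We set
$j_0(q)=(c_1(q_1),\dots,c_m(q_m))$ and $h_0(q)=\sum_iy_i(q_i)$. This map is
injective because a non-empty signed sum of distinct powers of 2 is not zero.
For the plumbing, we take two Legendrian knots that meet at exactly one point,
with distinct tangent lines. We orient them so that the sign of their
intersection in the contact plane is that of the two zero sections.

By the Lagrangian neighbourhood theorem, applied to one Lagrangian immersion or
to two that cross transversally, $j_0$ extends to a symplectic immersion $j$ of
a neighbourhood of $G$ that retracts onto $G$. The form $\lambda-j^*\lambda_0$
is closed and restricts to $\ud h_0$ on $G$. So it is equal to $\ud h$ for a
function $h$ that extends $h_0$. The immersion $\iota=(j,h)$ satisfies
$\iota^*\alpha_0=\lambda$. It is injective on the compact set $G$, hence on a
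neighbourhood of $G$.
\end{proof}

\end{document}
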